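\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\calA{\mathcal{A}}
\def\calU{\mathcal{U}}

\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Simpler Algorithm for Constructing Many Faces\\ in Arrangements of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ lines and $m$ points in the plane, the many-faces problem asks for those faces of the arrangement of the lines that hold one or more of the points. Wang [SODA 2022] solved it deterministically in $O(m^{2/3}n^{2/3}\log^{2/3}(n/\sqrt m)+(m+n)\log n)$ time.

We give a short proof of this bound for all $m$ and $n$. Our algorithm builds a single hierarchical cutting, and it has one rule for merging envelopes, which applies when two sets of lines pass on opposite sides of a point. The cuttings in the dual plane, on which both earlier proofs depend, are replaced by a recursion that halves a set of points.
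\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ lines and $P$ a set of $m$ points in the plane. Call a face of the arrangement of $S$ \emph{nonempty} if it contains a point of $P$. The \emph{many-faces problem} is to list the boundary of each nonempty face exactly once. The output has size $O(m^{2/3}n^{2/3}+n)$~\cite{CEGSW}.

\paragraph{Earlier algorithms.}
Edelsbrunner, Guibas, and Sharir~\cite{EGS} came within an arbitrarily small polynomial factor of this size with a randomized algorithm. Agarwal~\cite{Agarwal} came within a polylogarithmic factor deterministically. Agarwal, Matou\v{s}ek, and Schwarzkopf~\cite{AMS} obtained $O(m^{2/3}n^{2/3}\log(n/\sqrt m)+(m+n)\log n)$ expected time. Wang~\cite[Theorem~2]{Wang22} then proved the deterministic bound
\begin{equation}\label{eq:main}
O\Bigl(m^{2/3}n^{2/3}\log^{2/3}\frac{n}{\sqrt m}+(m+n)\log n\Bigr).
\end{equation}

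The core of Wang's proof is a subroutine in the dual plane. It builds a hierarchical cutting of the lines dual to $P$, refines the last level, and decomposes each half-plane into canonical cells. For each dual line, it then sweeps out the lower envelope of a family of disjoint convex hulls and merges the visible pieces. This subroutine is run in the cells of another cutting, in the primal plane. Faces that cross cell boundaries are recovered by computing zones and gluing them together.

More recently, Wang~\cite{Wang26} reached the optimal bound $O(m^{2/3}n^{2/3}+(m+n)\log n)$. That algorithm keeps the dual machinery, combines it recursively with a new primal step, and finishes with the decision-tree technique of Chan and Zheng~\cite{CZ}.

\paragraph{The new proof.}
We prove~\eqref{eq:main} without the dual cuttings, the canonical decomposition, or the sweep over convex hulls. We also need no gluing of zones, no inner common tangents, and no decision trees. The proof has three steps.
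\begin{enumerate}
\item If two sets of lines pass on opposite sides of a point, their upper envelopes can be merged in logarithmic time (Lemma~\ref{lem:merge}).
\item Group the lines by how they split a small set of points. Forgetting one of the points unites pairs of groups, and each such pair passes on opposite sides of the forgotten point. Forgetting half of the points at a time thus gives, for every point, the envelope of the lines below it (Theorem~\ref{thm:first}).
\item One hierarchical cutting of $S$ reduces the problem to small instances. The lines that miss a cell are put back by the same merge, applied at the corners of the cell (Lemma~\ref{lem:cell}).
\end{enumerate}
The results we cite are the four classical facts of Section~\ref{sec:pre}, and no lemma of~\cite{Wang22,Wang26} is assumed. We do not recover the optimal bound of~\cite{Wang26}, and we do not treat the segment and query problems that are also studied in~\cite{Wang22}.

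\paragraph{Sources of the ideas.}
The plan of cutting the primal plane and running a subroutine for few points in each cell is Agarwal's~\cite{Agarwal}. The bound in Theorem~\ref{thm:first} and the use of persistent trees are those of~\cite{Wang22}. Passing envelopes down the cutting is the primal step of~\cite[Section~3]{Wang26}. There it rests on a bound on the number of crossings of two hulls, and here it is a direct application of Lemma~\ref{lem:merge}.

As far as we recall, the idea of keeping a convex hull in each face of a dual arrangement, and merging hulls as lines are removed, goes back to the subroutines of~\cite{Agarwal,AMS}. We claim no credit for it. Those subroutines take $O(n\log n+m\sqrt n\log^2n)$ time and $O(n\log n+m\sqrt n\log n)$ expected time, respectively, which is not enough for~\eqref{eq:main}. Our main observation is that the halving recursion is fast enough if no envelope is built during its first $\log\log n$ levels.

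\paragraph{Outline.}
Section~\ref{sec:pre} states the tools and proves the merging lemma. Section~\ref{sec:first} gives the halving recursion, and Section~\ref{sec:second} derives~\eqref{eq:main} from it.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model and write $\log x$ for $\max\{1,\log_2x\}$. As in~\cite{Wang22}, we assume that $S$ has no vertical line and no three concurrent lines, and that $P$ avoids the lines of $S$. The arrangement of a set $X$ of lines is denoted by $\calA(X)$. The face of $\calA(S)$ containing $p\in P$ is $F_p$, and $|F_p|$ is its number of edges.

\paragraph{Cuttings.}
For a convex region $\sigma$, let $S_\sigma$ be the set of lines of $S$ that meet the interior of $\sigma$.

\begin{fact}[Chazelle~\cite{Chazelle}]\label{fact:cut}
For $1\le r\le n$, one can build deterministically in $O(nr)$ time a rooted tree of depth $O(\log r)$ with $O(r^2)$ nodes, called \emph{cells}, with the following properties. The root is the plane, and all other cells are closed, possibly unbounded, triangles. Each non-leaf cell is tiled by its $O(1)$ children. Every leaf $\sigma$ has $|S_\sigma|\le n/r$, and the sum of $|S_\sigma|$ over all cells is $O(nr)$.
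\end{fact}

\paragraph{Arrangements.}
The next fact holds for degenerate arrangements as well.

\begin{fact}[\cite{EOS,EGSt}]\label{fact:arr}
The arrangement of $q$ lines can be built as a doubly connected edge list in $O(q^2)$ time. In further $O(q^2)$ time it can be prepared for point location in $O(\log q)$ time per query. The faces that have an edge on any one of the lines have $O(q)$ edges in total (the zone theorem).
\end{fact}

\begin{fact}[Clarkson et al.~\cite{CEGSW}]\label{fact:size}
In an arrangement of $n$ lines, any $m$ distinct faces have $O(m^{2/3}n^{2/3}+n)$ edges in total.
\end{fact}

\paragraph{Envelopes.}
Let $\calU(X)$ be the upper envelope of a set $X$ of lines. We represent it by a balanced search tree on the lines that contribute an edge, in order of slope, which is also their left-to-right order. Each entry holds a copy of its two neighboring lines, so it knows the ends of its edge. Trees are updated by path copying~\cite{DSST}. An operation therefore leaves its operands intact, and a tree can be shared through a pointer.

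\begin{fact}\label{fact:env}
Let all sets below have at most $N$ lines.
\begin{enumerate}
\item[(a)] If $X$ is sorted by slope, $\calU(X)$ can be built in $O(1+|X|)$ time.
\item[(b)] The tree of $\calU(X)$ can be split at a given slope in $O(\log N)$ time.
\item[(c)] If all slopes in $X$ are smaller than all slopes in $Y$, then $\calU(X\cup Y)$ can be obtained from $\calU(X)$ and $\calU(Y)$ in $O(\log N)$ time.
\end{enumerate}
\end{fact}

In dual form, (a) is Graham's scan~\cite{BCKO}, and (c) is the merge of two vertically separated hulls by Overmars and van Leeuwen~\cite{OvL}. Part (b) is the usual split of a balanced tree, and each piece represents the envelope of its own lines.

\begin{lemma}\label{lem:merge}
Let $X$ and $Y$ be sets of at most $N$ lines in total. Suppose that, for some point $v$, every line of $X$ passes on or below $v$ and every line of $Y$ passes strictly above $v$. Then $\calU(X\cup Y)$ can be obtained from $\calU(X)$ and $\calU(Y)$ in $O(\log N)$ time.
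\end{lemma}
\begin{proof}
Assume $Y\neq\emptyset$. Let $\ell_1$ and $\ell_2$ be the first and last lines of $\calU(Y)$, with slopes $\alpha\le\beta$. Take any $\ell\in X$ with slope in $[\alpha,\beta]$. At the abscissa of $v$, it is strictly below both $\ell_1$ and $\ell_2$. It stays below $\ell_1$ to the left of $v$ and below $\ell_2$ to the right of $v$, so it does not appear on $\calU(X\cup Y)$.

Hence only two pieces of $\calU(X)$ matter, the one with slopes less than $\alpha$ and the one with slopes greater than $\beta$. Split them off by Fact~\ref{fact:env}(b), and join them to the two ends of $\calU(Y)$ by Fact~\ref{fact:env}(c).
\end{proof}

We store the number $|X|$ with each envelope $\calU(X)$. The two sets in Lemma~\ref{lem:merge} are disjoint, so a merge just adds their numbers.

\section{Computing many faces in arrangements of lines}
\label{sec:line}

For a point or region $Z$, let $B(Z)$ be the set of lines of $S$ that pass on or below every point of $Z$. The face $F_p$ lies between $\calU(B(p))$ and the lower envelope of $S\setminus B(p)$. The two envelopes are symmetric, so our main task is to compute $\calU(B(p))$ for every $p\in P$. The first algorithm does this for a subset of the lines and a subset of the points. The second applies the first in each leaf of a cutting.

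\subsection{The first algorithm}
\label{sec:first}

Let $L\subseteq S$ have at most $s$ lines, and let $Q\subseteq P$ have $b\ge1$ points. We compute $\calU(B(p)\cap L)$ for all $p\in Q$. Begin by sorting $L$ by slope.

\paragraph{Tables.}
We use the standard duality~\cite{BCKO}, under which a line $\ell$ passes below a point $p$ exactly when the point $\ell^*$ lies above the line $p^*$. For $R\subseteq Q$, let $R^*=\{p^*:p\in R\}$. The \emph{class} of a face $f$ of $\calA(R^*)$ is $\{\ell\in L:\ell^*\in f\}$. The classes partition $L$, and some may be empty. A \emph{table} for $R$ is the arrangement $\calA(R^*)$ in which each face points to a record of its class.

To \emph{forget} a point $p\in R$, delete $p^*$ from the arrangement. For each of the at most $|R|$ edges on $p^*$, the two incident faces fuse, and we unite their classes. No other face changes. By the zone theorem, this takes $O(|R|)$ time apart from the unions. In each union, the lines of one class pass below $p$ and those of the other pass above $p$.

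\paragraph{The recursion.}
Start with a table for $Q$, at depth $0$. Given a table for $R$ with $|R|\ge2$, split $R$ arbitrarily into two halves whose sizes differ by at most one. For each half, copy the table, forget the points of the other half one by one, and recurse. Records are never altered, so the copies can share them. The work at $R$ is $O(|R|^2)$ time plus $O(|R|^2)$ unions. When $R=\{p\}$, the class of the face above $p^*$ is the desired set $B(p)\cap L$.

\paragraph{The records.}
Near the top of the recursion, a class is recorded as a \emph{bag}. A bag is empty, or a single line, or a pair of pointers to two nonempty bags. Two bags are united in $O(1)$ time, and a bag of $k$ lines is listed in $O(1+k)$ time. We obtain the initial table by building $\calA(Q^*)$ and locating the points dual to $L$ in it.

Put $d=\lceil\log_2\log s\rceil$, so that $\log s\le 2^d\le2\log s$. On arriving at a node $R$ of depth $d$, or at a leaf of smaller depth, we \emph{convert} its bags to envelopes as follows. List the bags and label each line with its face. Scan $L$ in slope order, appending each line to a list for its face. Then apply Fact~\ref{fact:env}(a) to every list. The conversion takes $O(s+|R|^2)$ time.

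From there on, the record of a class is its envelope, and each union is done in $O(\log s)$ time by Lemma~\ref{lem:merge}, with the forgotten point as $v$. In particular, the leaf $\{p\}$ holds $\calU(B(p)\cap L)$.

\begin{lemma}\label{lem:batch}
The algorithm runs in $O(s\log s+b^2)$ time.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:arr}, the sorting and the initial table take $O(s\log s+b^2+s\log b)$ time. The last term can be dropped, since it is at most $s\log s$ if $b\le s$ and at most $b^2$ otherwise.

At most $2^d$ nodes are converted, and their sets $R$ are disjoint. So the conversions take $O(2^ds+b^2)=O(s\log s+b^2)$ time.

There are at most $2^i$ nodes of depth $i$. A non-leaf among them has $2\le|R|\le\lceil b/2^i\rceil$, and hence $|R|\le2b/2^i$. The sum of $|R|^2$ over these non-leaves is thus at most $4b^2/2^i$. A union costs $O(1)$ if $i<d$ and $O(\log s)$ otherwise, so all remaining work takes time
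\[
O\Bigl(\sum_{i<d}\frac{b^2}{2^i}+\sum_{i\ge d}\frac{b^2}{2^i}\log s\Bigr)
=O\Bigl(b^2+\frac{b^2\log s}{2^d}\Bigr)=O(b^2).\qedhere
\]
\end{proof}

Given any $Q\subseteq P$, divide it into at most $1+|Q|/\sqrt{s\log s}$ batches of at most $\lceil\sqrt{s\log s}\,\rceil$ points each. By Lemma~\ref{lem:batch}, a batch takes $O(s\log s)$ time. This proves the following.

\begin{theorem}\label{thm:first}
For $L\subseteq S$ with $|L|\le s$ and for $Q\subseteq P$, the envelopes $\calU(B(p)\cap L)$ of all $p\in Q$ can be computed in $O(s\log s+|Q|\sqrt{s\log s})$ time.
\end{theorem}

\subsection{The second algorithm}
\label{sec:second}

Let $s$ be an integer with $1\le s\le n$, to be fixed at the end, and let $r=\lceil n/s\rceil\le2n/s$. Sort $S$ by slope and build the tree of Fact~\ref{fact:cut}, so that $|S_\sigma|\le s$ for every leaf $\sigma$.

Clip all cells to a rectangle whose interior contains $P$, and discard those left with empty interior. Each cell is now a convex polygon with $O(1)$ vertices. Children still tile their parent, and the sets $S_\sigma$ can only have shrunk. Assign each point of $P$ to one leaf containing it by descending the tree, and let $P(\sigma)$ be the set assigned to $\sigma$. All this takes $O(nr+(m+n)\log n)$ time.

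\paragraph{Computing the envelopes.}
Let $\sigma$ be a cell with vertices $v_1,\dots,v_k$. A line of $S_\sigma$ meets the interior of $\sigma$, so it passes strictly above some vertex. Partition $S_\sigma$ into $S_\sigma^1,\dots,S_\sigma^k$ by putting a line in $S_\sigma^j$ if $v_j$ is the first vertex that it passes strictly above.

\begin{lemma}\label{lem:cell}
Let $Z$ be a child of $\sigma$, or a point of $P$ in $\sigma$. From $\calU(B(\sigma))$ and the envelopes of the sets $Y_j=B(Z)\cap S_\sigma^j$, $1\le j\le k$, we can obtain $\calU(B(Z))$ in $O(\log n)$ time.
\end{lemma}
\begin{proof}
Since $Z\subseteq\sigma$, we have $B(\sigma)\subseteq B(Z)$. A line in neither $B(\sigma)$ nor $S_\sigma$ passes on or above every point of $\sigma$. It could belong to $B(Z)$ only by containing $Z$, and no line of $S$ contains $Z$. Therefore
\[
B(Z)=B(\sigma)\cup Y_k\cup\dots\cup Y_1 .
\]
Merge the envelopes in this order. When $Y_j$ is added, its lines pass strictly above $v_j$, while all lines of $B(\sigma)\cup Y_k\cup\dots\cup Y_{j+1}$ pass on or below $v_j$. So Lemma~\ref{lem:merge} applies to each of the $k=O(1)$ merges.
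\end{proof}

We first compute, from the top down, the envelope $\calU(B(\sigma))$ and the slope-sorted list $S_\sigma$ of every cell $\sigma$. For the root this takes $O(n)$ time. For a child $\tau$ of $\sigma$, one scan of $S_\sigma$ produces $S_\tau$ and the sets $B(\tau)\cap S_\sigma^j$, all in slope order. Fact~\ref{fact:env}(a) and Lemma~\ref{lem:cell} then give $\calU(B(\tau))$. This costs $O(|S_\sigma|+\log n)$ per child, and $O(nr+r^2\log n)$ in total.

Next, for each leaf $\sigma$ and each $j$, apply Theorem~\ref{thm:first} with $L=S_\sigma^j$ and $Q=P(\sigma)$. Over the $O(r^2)$ leaves, this takes $O(r^2s\log s+m\sqrt{s\log s})$ time. Lemma~\ref{lem:cell} now gives $\calU(B(p))$ in $O(\log n)$ time for each $p\in P$. The lower envelopes of the sets $S\setminus B(p)$ are obtained by repeating the computation upside down. Since $r\le 2n/s$, the time so far is
\begin{equation}\label{eq:time}
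O\Bigl(\frac{n^2\log s}{s}+m\sqrt{s\log s}+\Bigl(m+n+\frac{n^2}{s^2}\Bigr)\log n\Bigr).
\end{equation}

\paragraph{Reporting the faces.}
It remains to read off the faces and to avoid reporting one twice.

\begin{lemma}\label{lem:report}
Given the two envelopes and the number $|B(p)|$ for every $p\in P$, the nonempty faces can be reported, once each, in $O(m^{2/3}n^{2/3}+n+m\log n)$ time.
\end{lemma}
\begin{proof}
View the two envelopes of $p$ as functions $u$ and $w$, with $F_p=\{(x,y):u(x)<y<w(x)\}$. Here $u=-\infty$ if no line is below $p$, and $w=+\infty$ if none is above. The projection of $F_p$ to the $x$-axis is an open interval $I_p$ containing the abscissa $x_p$ of $p$.

To trace $F_p$, search both trees for $x_p$. Move right through the breakpoints of $u$ and $w$ in merged order, until the two graphs meet or both last edges have been examined. Do the same to the left. Every breakpoint passed is a vertex of $F_p$, and visiting $h$ consecutive entries of a balanced tree takes $O(\log n+h)$ time. So we obtain the boundary of $F_p$, and $I_p$, in $O(\log n+|F_p|)$ time.

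Call $|B(p)|$ the \emph{level} of $F_p$. As a point moves up a vertical line, the set of lines below it only grows. Hence two faces of equal level that meet a common vertical line have the same lines below them, and they coincide. It follows that distinct faces of one level have disjoint intervals, and that $F_p$ is the only face of level $|B(p)|$ whose interval contains $x_p$.

For each level, keep the intervals of the faces reported so far in a balanced search tree, which has $O(n^2)$ entries. For each $p\in P$ in turn, test whether $x_p$ lies in an interval stored at level $|B(p)|$. If it does not, trace $F_p$ and insert $I_p$. Each nonempty face is then traced exactly once. The searches and insertions take $O(m\log n)$ time, and Fact~\ref{fact:size} bounds the total size of the faces traced.
\end{proof}

\paragraph{Choosing $s$.}
Set
\[
t=\max\{2,\,n^2/m\},\qquad s_0=\lceil t^{2/3}\log^{1/3}t\rceil,\qquad s=\min\{n,s_0\},
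\]
and write $M=mt^{1/3}\log^{2/3}t$. Then $n^2\le mt$ and $\log s_0=O(\log t)$. Since $s\le s_0$, we have $m\sqrt{s\log s}=O(M)$. If $s=s_0$, then $(n^2/s)\log s=O(M)$ and $n^2/s^2\le m$. If $s=n$, these two quantities are $n\log n$ and $1$. In both cases, \eqref{eq:time} is $O(M+(m+n)\log n)$.

Finally, $M=O(m^{2/3}n^{2/3}\log^{2/3}(n/\sqrt m))$ if $t=n^2/m$, and $M=O(m)$ if $t=2$. Adding the time of Lemma~\ref{lem:report} gives our result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for $n$ lines and $m$ points in the plane, reports every nonempty face of the arrangement of the lines, and runs in time
\[
O\Bigl(m^{2/3}n^{2/3}\log^{2/3}\frac{n}{\sqrt m}+(m+n)\log n\Bigr).
\]
\end{theorem}

\paragraph{Remark.}
The many-faces algorithms for segments in~\cite{Wang22} use the line case only as a black box, so Theorem~\ref{thm:main} can serve in its place there.

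\end{document}
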